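\documentclass{llncs}
\usepackage{fullpage,amsmath,amssymb,algorithm}
\usepackage[noend]{algorithmic}
\newtheorem{invariant}[theorem]{Invariant}
\newcommand{\Ot}{\tilde O}
\newcommand{\eps}{\varepsilon}
\newcommand{\SP}{\mathrm{SP}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}

\title{Approximate Girvan--Newman Clustering\\ and Decremental Sampling of Shortest Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
The Girvan--Newman method finds communities in a graph by repeatedly deleting an edge of maximum betweenness. With $n$ vertices and $m$ edges it takes $O(m^2n)$ time, and in 2004 its authors asked for a faster version. We give a randomized algorithm that deletes all the edges so that, with high probability, each deleted edge has at least $1-\eps$ times the maximum betweenness in the current graph. It runs in $\Ot(\min\{m^{11/5},n^3\}/\eps^2)$ time on unweighted graphs and in $\Ot(m^{9/4}/\eps^2)$ time on graphs with positive weights, however many shortest paths there are. For fixed $\eps$ and unweighted graphs, this lowers the exponent of $n$ from $3$ to $2.2$ in the sparse case and from $5$ to $3$ in the dense case. Thus on dense graphs the entire hierarchy costs the same as one run of Brandes' algorithm, up to logarithmic factors.
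\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a simple undirected graph with positive edge weights, $n$ vertices (none isolated) and $m$ edges. For a subgraph $H$ on $V$ and an unordered pair $p$ of distinct vertices, let $d_H(p)$ be their distance, $\SP_H(p)$ the set of shortest paths between them, and $\sigma_H(p)=|\SP_H(p)|$. Let $\sigma_H(p,e)$ count those paths that use the edge $e$. The {\it betweenness} of $e$ and the maximum betweenness are
\[
B_H(e)=\sum_{p\text{ connected in }H}\frac{\sigma_H(p,e)}{\sigma_H(p)},\qquad B^*(H)=\max_e B_H(e).
\]
The method of Girvan and Newman~\cite{GN02,NG04} (the `GN' method) deletes an edge of maximum betweenness, recalculates all the scores, and repeats until no edge is left. The components that appear form a hierarchy of communities. This is among the best known methods of community detection~\cite{For10}.

One calculation of the scores takes $O(mn)$ time, or $O(mn+n^2\log n)$ with weights~\cite{Bra01}. The unweighted method therefore takes $O(m^2n)$ time, which is $O(n^3)$ on sparse graphs. Newman and Girvan found that the recalculation is essential to the quality of the output. They named the running time as the main remaining difficulty and asked for a faster version~\cite[Sections~II and~VI]{NG04}. In this paper we give one, at the price of an arbitrarily small relative error in each choice.

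\begin{definition}
An ordering $e_1,\dots,e_m$ of $E$ is an {\em $\eps$-order} if $B_{G_i}(e_i)\ge(1-\eps)B^*(G_i)$ for every $i$, where $G_i=G-\{e_1,\dots,e_{i-1}\}$.
\end{definition}

The outputs of the GN method are the $0$-orders. The hierarchy is obtained from an order in near-linear time by inserting the edges in reverse. The same kind of relaxation was studied for minimum degree orderings by Fahrbach et al.~\cite{FMP18}.

Two lines of earlier work bear on the problem.

\head{Exact Updates.}
If shortest paths stay unique, the dynamic algorithm of Demetrescu and Italiano~\cite{DI04} yields a $0$-order in $\Ot(mn^2)$ time. Nasre, Pontecorvi and Ramachandran~\cite{NPR14} allow multiple shortest paths. Their decremental algorithm yields $\Ot(m{\nu^*}^2)$, where $\nu^*=\Omega(n)$ bounds the number of edges on shortest paths through a vertex and can be $\Theta(m)$. Neither bound is below $n^3$ on sparse graphs. Kourtellis et al.~\cite{KMB14} report experimental gains from updating the scores.

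\head{Sampling.}
Tyler et al.~\cite{TWH03} speed up the GN method heuristically by sampling sources. Riondato and Kornaropoulos~\cite{RK16} estimate betweenness to additive error $\delta n^2$ from $\Ot(1/\delta^2)$ random shortest paths. However, $B^*$ can be as small as about $n^2/m$, and then a fresh sample needs about $m$ paths for each deletion. Samples are maintained under updates in~\cite{BM15,HAY15}, but their analysis needs the updates to be independent of the sample. In the GN method the sample itself chooses the updates.

\head{Our Results.}
We write $\Ot$ to hide factors polylogarithmic in $n$. As in the bounds above, arithmetic on path counts and other real numbers has unit cost. So do drawing a uniform real and taking a logarithm. `With high probability' means with probability $1-n^{-c}$ for any desired constant $c$. Let $0<\eps<1$.

\begin{theorem}\label{th:unw}
An $\eps$-order of an unweighted graph can be computed with high probability in time $\Ot(\min\{m^{11/5},n^3\}/\eps^2)$.
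\end{theorem}

\begin{theorem}\label{th:w}
An $\eps$-order of a graph with positive edge weights can be computed with high probability in time $\Ot(m^{9/4}/\eps^2)$.
\end{theorem}

\head{Discussion of the Bounds.}
Fix $\eps$ and ignore logarithmic factors. At every density, Theorem~\ref{th:unw} improves on $m^2n$ by a factor of at least $n^{8/11}$, and Theorem~\ref{th:w} by at least $\sqrt n$. For no fixed $\eps<1$ do we know of an earlier bound polynomially below $n^3$ on sparse graphs, or below $n^4$ on dense unweighted graphs. On sparse unweighted graphs our bound stays subcubic as long as $\eps\ge n^{-2/5+\Omega(1)}$.

We do not improve the worst-case time for $0$-orders. We do obtain one whenever the maximum is separated from the other scores, by induction on the deletions:

\begin{corollary}
Suppose that in every graph $H$ that the GN method can reach from $G$, no score lies in $[(1-\eps)B^*(H),B^*(H))$. Then a $0$-order is computed within the bounds above.
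\end{corollary}

\head{The Method.}
We keep random shortest paths between random pairs, delete an edge that carries many of them, and redraw only the paths that used it. To see the difficulty, suppose that two small vertex sets are joined by many routes of increasing weight, which are cut one after another. The same few sampled pairs then take part in many decisions, and the graph comes to depend on them.

We make each decision slightly random. If no sampled pair takes part in more than about $g$ deletions, then about $\sqrt g$ paths through the best edge keep all estimates accurate. To enforce this limit, a pair whose path is cut is discarded with probability $1/g$, and independent pairs that also used the deleted edge are added at the same rate. Such a pair can be found with about $\sqrt m$ shortest path searches. A deletion thus costs about $\sqrt g+\sqrt{m/g}$ searches, which gives Theorem~\ref{th:w}. In unweighted graphs, a pair has its path cut only about $L^2$ times while its distance is at most $L$, so only distant pairs need replacing. This gives the exponent $11/5$. The cubic bound comes from a decremental data structure that draws paths without searching.

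\head{Roadmap.}
Section~\ref{sec:tokens} defines the samples. Section~\ref{sec:alg} presents the algorithm and proves the two bounds in terms of $m$. Section~\ref{sec:ds} presents the data structure and proves the cubic bound.

\section{A System of Tokens}\label{sec:tokens}

We assume $\eps\ge1/n$, since otherwise the GN method already meets our bounds. Let $\ell=\lceil C\ln n\rceil$ for a large constant $C$. A quantity is {\it negligible} if it is at most $(n\ell)^{O(1)}e^{-\ell/2}$, with an exponent independent of $C$. We use two standard facts.
\begin{itemize}
\item If $Y$ is a sum of independent variables with values in $[0,1]$, then $\E e^Y\le e^{(e-1)\E Y}$.
\item A binomial or Poisson variable with mean $\mu$ is $O(\mu+\ell)$, except with negligible probability.
\end{itemize}

\head{Pool.}
A {\it scale} is a power of two $\beta$ with $1/2\le\beta<2n^2$. Each scale has its own {\it pool} of tokens. If $H$ has an edge then $1\le B^*(H)<n^2$, because a lightest edge is the only shortest path between its ends.

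\head{Parameters.}
The algorithm has three variants. Each sets two integers $L$ and $g\ge L^2$ for the pool at scale $\beta$.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|c|}\hline
Variant & Graphs & $L$ & $g$ & Time\\ \hline\hline
I & weighted & $0$ & $\lceil\sqrt m\,\rceil$ & $\Ot(m^{9/4}/\eps^2)$\\ \hline
II & unweighted & $\lceil m^{1/5}\rceil$ & $L^2$ & $\Ot(m^{11/5}/\eps^2)$\\ \hline
III & unweighted & $\lceil26\min\{\sqrt\beta,n/\sqrt\beta\}\rceil$ & $L^2$ & $\Ot(n^3/\eps^2)$\\ \hline
\end{tabular}
\end{center}
The other parameters of the pool are
\begin{equation}\label{eq:par}
\alpha=\frac\eps{20},\quad h=4g\ell,\quad q=\Big\lceil\frac\ell\alpha\Big\rceil,\quad
\eta=\frac1{2q\sqrt h},\quad T=\Big\lceil\frac{2\ell}{\alpha\eta}\Big\rceil,\quad \lambda=\frac T\beta .
\end{equation}
Note that $T=\Ot(\sqrt g/\eps^2)$ and $\ell\le q\le\alpha T$. A pair $p$ is {\it long} in $H$ if $d_H(p)>L$, and {\it short} otherwise. In Variant~I every pair is long.

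\head{Token.}
A {\it token} consists of a pair, a path between its two vertices, and counters that start at zero. There is a counter with {\it cap} $3d\ell$ for each $d=1,\dots,L$, and a {\it long counter} with cap $g\ell$. Only nonzero counters are stored. A path is {\it broken} once one of its edges has been deleted. The {\it load} $X(e)$ in a pool is the number of its tokens whose paths use $e$. A pool will have $\lambda$ tokens per connected pair on average, so $X(e)/\lambda$ estimates $B_H(e)$.

\medskip
The next two lemmas collect what we need about shortest paths. The first rests on the fact that a shortest path stays shortest until it is broken. The decremental algorithms of~\cite{DI04,NPR14} use this fact to charge their work to the paths that an update destroys, and we charge our work in the same way.

\begin{lemma}\label{lem:survive}
Let $H'\subseteq H$, let $p$ be connected in $H'$, and let $P$ be uniform in $\SP_H(p)$. Let $P'=P$ if $P$ lies in $H'$, and otherwise draw $P'$ uniformly from $\SP_{H'}(p)$. Conditioned on either case, $P'$ is uniform in $\SP_{H'}(p)$. If $d_{H'}(p)=d_H(p)$, the second case has probability $1-\sigma_{H'}(p)/\sigma_H(p)$.
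\end{lemma}
\begin{proof}
If the distance is unchanged, $\SP_{H'}(p)$ consists of the members of $\SP_H(p)$ that lie in $H'$. Otherwise no member lies in $H'$. \qed
\end{proof}

\begin{lemma}\label{lem:count}
Let $H$ have an edge, and let $B\ge B^*(H)$.
\begin{enumerate}
\item[(a)] At most $Bm$ pairs are connected. Hence each component has at most $2\sqrt{Bm}$ vertices.
\item[(b)] If $H$ is unweighted, its finite distances sum to at most $Bm$, and each is at most $13\sqrt B$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $\sum_eB_H(e)\le Bm$, and a connected pair contributes to this sum the average number of edges on its shortest paths. Also $\binom N2\ge N^2/4$ for $N\ge2$. This gives everything except the last bound, which is proved in Appendix~\ref{app:diam}. \qed
\end{proof}

\section{The Deletion Algorithm}\label{sec:alg}

\head{Data Structures.}
Each pool maintains the following:
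\begin{enumerate}
\item an array of its tokens;
\item for each edge, a list of the tokens that use it;
\item a balanced tree on the edges, with leaf weights $(1+\eta)^{X(e)}$ and subtree sums.
\end{enumerate}
Adding or removing a path takes $O(\log n)$ time per edge. We charge each removal to the corresponding addition.

\head{The Algorithm.}
To choose an edge, Algorithm~\ref{alg:main} visits the pools in decreasing order of scale. A visit, called a {\it round}, has two steps. {\it Refresh} brings the pool up to date, and {\it select} returns either an edge or `pass'. A pool that is not visited is not updated.

\begin{algorithm}[ht]
\caption{order$(G,\eps)$}\label{alg:main}
\begin{algorithmic}[1]
\STATE $H\leftarrow G$
\WHILE{$H$ has an edge}
 \FOR{each scale $\beta$, from largest to smallest}
  \STATE refresh$(\beta,H)$; $o\leftarrow$ select$(\beta)$
  \IF{$o$ is an edge}
   \STATE output $o$; delete $o$ from $H$; leave the {\bf for} loop
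  \ENDIF
 \ENDFOR
 \STATE {\bf if} every pool passed {\bf then} stop and report failure
\ENDWHILE
\end{algorithmic}
\end{algorithm}

We first analyze the {\it ideal run}, in which every random choice has exactly the stated distribution.

\subsection{The Refresh Procedure}

Let $H'$ be the current graph, and let $H$ be the graph at the previous refresh of the same pool. Some tokens are {\it marked} as candidates for replacement.
\begin{itemize}
\item In Variants I and II, a token is marked if its path is broken and its pair is long in $H$.
\item In Variant III, a token is marked if its pair is long in $H'$.
\end{itemize}
Let $\varphi(p)$ be the probability that a token with a uniform path from $\SP_H(p)$ is marked. Algorithm~\ref{alg:refresh} gives the procedure. Every new token receives a uniform path from $\SP_{H'}(p)$, and all random choices are independent.

\begin{algorithm}[ht]
\caption{refresh$(\beta,H')$}\label{alg:refresh}
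\begin{algorithmic}[1]
\STATE {\bf if} this is the first call at scale $\beta$ {\bf then} create Poisson$(\lambda)$ tokens for each pair connected in $H'$, and return
\STATE discard each marked token with probability $1/g$ \label{st:discard}
\FOR{each remaining token with a broken path, say with pair $p$}
 \STATE increment its counter $d_H(p)$ if $p$ is short in $H$, and its long counter otherwise
 \STATE {\bf if} that counter reaches its cap or $p$ is disconnected in $H'$ {\bf then} remove the token
 \STATE {\bf else} give it a uniform path from $\SP_{H'}(p)$ \label{st:redraw}
\ENDFOR
\STATE create Poisson$(\lambda\varphi(p)/g)$ tokens for each pair $p$ connected in $H'$ \label{st:birth}
\end{algorithmic}
\end{algorithm}

\begin{invariant}\label{inv:mean}
Suppose that the graphs on which a pool is refreshed are fixed in advance, and that the caps are ignored. After a refresh on $H'$, the expected number of tokens holding any given $Q\in\SP_{H'}(p)$ is $\lambda/\sigma_{H'}(p)$.
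\end{invariant}
\begin{proof}
This holds after the first call. Consider a later call and a pair $p$ connected in $H'$. If $\varphi(p)=0$, apply Lemma~\ref{lem:survive}. Otherwise there are two cases.

In Variants I and II, the unbroken tokens of $p$ have expected number $\lambda(1-\varphi(p))$, and their paths are uniform in $\SP_{H'}(p)$ by Lemma~\ref{lem:survive}. Steps~\ref{st:redraw} and~\ref{st:birth} draw uniform paths for an expected $\lambda\varphi(p)(1-1/g)+\lambda\varphi(p)/g=\lambda\varphi(p)$ further tokens.

In Variant III, Step~\ref{st:discard} multiplies all expectations for $p$ by $1-1/g$. Redrawing keeps the paths uniform, and Step~\ref{st:birth} adds the missing $\lambda/g$. \qed
\end{proof}

A token is {\it hit} when select, called on its own pool, returns an edge of its path.

\begin{lemma}\label{lem:caps}
(a) Every token is hit at most $h$ times. (b) If the graphs on which a pool is refreshed are fixed in advance, then after a refresh on $H$ we have $\lambda B_H(e)-1\le\E X(e)\le\lambda B_H(e)$.
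\end{lemma}
\begin{proof}
(a) A hit breaks the path, so each path is hit at most once. Assign each path that the token holds to the counter that would record its break. No counter receives more paths than its cap. The caps sum to at most $g\ell+3L^2\ell\le h$.

(b) Without caps, the expectation is $\lambda B_H(e)$ by Invariant~\ref{inv:mean}. Tokens evolve independently, so the caps just remove some tokens from that process. The expected number ever created is at most $\lambda mn^2$. It thus suffices to show that a token reaches a cap with negligible probability.

In all variants, a token is marked in any refresh that increments its long counter. So this counter reaches its cap with probability at most $(1-1/g)^{g\ell}\le e^{-\ell}$.

For a counter $d\le L$, let the path evolve as if the token were never discarded. By Lemma~\ref{lem:survive} the path is uniform given all earlier breaks, so the breaks are independent. Let $\sigma_1\ge\dots\ge\sigma_j$ be the numbers of shortest paths at the successive refreshes at which the distance is $d$. The expected number of breaks at distance $d$ is at most
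\[
1+\sum_{i<j}\Big(1-\frac{\sigma_{i+1}}{\sigma_i}\Big)\le1+\ln\sigma_1\le1+(d-1)\ln n\le d\ell .
\]
So there are $3d\ell$ or more such breaks with probability at most $e^{(e-4)d\ell}\le e^{-\ell}$. \qed
\end{proof}

\subsection{The Select Procedure}

Put $X(\mathrm{pass})=T$. The procedure returns an outcome $o\in E(H)\cup\{\mathrm{pass}\}$ with probability proportional to $(1+\eta)^{X(o)}$. This is the exponential mechanism of McSherry and Talwar~\cite{MT07}, and it takes $O(\log n)$ time.

\head{Adaptivity.}
Lemma~\ref{lem:caps}(b) concerns fixed graphs, whereas our graphs depend on the tokens. Differential privacy is known to protect a sample against such dependence~\cite{DFH15}, also in dynamic algorithms~\cite{BKM22}. The idea of charging a sample point only for the answers to which it contributes, and retiring it at a cap, is from~\cite{KMS21,CL23,CSS25}. The next lemma is a form of that idea for Poisson samples. Its proof uses only the Mecke formula~\cite[Theorem~4.1]{LP17}: for a Poisson process $\Pi$ with intensity $\nu$ and a measurable $f\ge0$,
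\[
\E\sum_{z\in\Pi}f(z,\Pi)=\int\E f(z,\Pi+z)\,d\nu(z).
\]

\begin{lemma}\label{lem:adapt}
Let $\Pi$ be a Poisson process on $Z$ with finite intensity $\nu$, and let $\alpha,h,q,\eta$ be as in~(\ref{eq:par}). Consider a sequence of rounds. In each round, the list of earlier outcomes (the {\em transcript}) determines a finite nonempty set $O$, weights $b(o)>0$ for $o\in O$, and sets $P_z\subseteq O$ depending measurably on $z\in Z$. Put
\[
X(o)=|\{z\in\Pi:o\in P_z\}|,\qquad\mu(o)=\nu\{z:o\in P_z\}.
\]
The outcome is $o$ with probability proportional to $b(o)(1+\eta)^{X(o)}$. Suppose that for every $z$ and every transcript, the outcome lies in $P_z$ in at most $h$ rounds. Then for any fixed round and any fixed $o$,
\[
e^{-2\alpha}\mu(o)-q\le X(o)\le e^{2\alpha}\mu(o)+q
\]
except with probability $2e^{-\ell}(1+3q\,\nu(Z))$.
\end{lemma}
\begin{proof}
Let $\tau$ be the transcript before the fixed round.

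{\it Adding one point.} Fix $\Pi$ and $z$, draw $\tau$ given $\Pi$, and put $F=\Pr[\tau\mid\Pi+z]/\Pr[\tau\mid\Pi]$. In a given round, let $I$ indicate that the outcome lies in $P_z$, and let $\pi$ be the probability of this given $\Pi$ and the earlier outcomes. That round contributes the factor $f=(1+\eta)^I/(1+\eta\pi)$ to $F$.

For $r\in\{q,-q\}$ put $\gamma=r\ln(1+\eta)-\ln(1+r\eta)$. By Bernoulli's inequality, $\gamma\ge0$ and
\[
\E[f^re^{-\gamma I}\mid\text{earlier outcomes}]=\frac{1+r\eta\pi}{(1+\eta\pi)^r}\le1 .
\]
Since $x-x^2\le\ln(1+x)\le x$ for $|x|\le1/2$, we have $\gamma\le2q^2\eta^2=1/(2h)$. The indicators sum to at most $h$, so multiplying over the rounds gives $\E F^r\le e^{1/2}$. Now $(F-e^\alpha)_+\le F^qe^{-(q-1)\alpha}$ and $(e^{-\alpha}-F)_+\le F^{-q}e^{-q\alpha}$. As $q\alpha\ge\ell$, we get
\begin{equation}\label{eq:ratio}
\E(F-e^\alpha)_+\le3e^{-\ell},\qquad\E(e^{-\alpha}-F)_+\le3e^{-\ell}.
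\end{equation}

{\it A recurrence.} The transcript determines $A_\tau=\{z:o\in P_z\}$ and $\mu_\tau=\nu(A_\tau)$. Write $X=X(o)=\Pi(A_\tau)$, and let $u_k(\tau)$ be the probability that the transcript is $\tau$ and $X=k$. For $k\ge1$ the Mecke formula gives
\[
k\,u_k(\tau)=\int_{A_\tau}\E\big[\Pr[\tau\mid\Pi+z]\cdot\mathbf 1\{\Pi(A_\tau)=k-1\}\big]\,d\nu(z).
\]
Substitute $\Pr[\tau\mid\Pi+z]=F\cdot\Pr[\tau\mid\Pi]$, and use $e^{-\alpha}-(e^{-\alpha}-F)_+\le F\le e^\alpha+(F-e^\alpha)_+$. This yields
\[
e^{-\alpha}\mu_\tau u_{k-1}(\tau)-\Delta^-_k(\tau)\ \le\ k\,u_k(\tau)\ \le\ e^\alpha\mu_\tau u_{k-1}(\tau)+\Delta^+_k(\tau),
\]
where $\Delta^\pm_k(\tau)\ge0$ are the integrals of the two positive parts. Extend these integrals to all of $Z$ and apply~(\ref{eq:ratio}). For each sign, the sum over all $k$ and $\tau$ is then at most $\Delta=3e^{-\ell}\nu(Z)$.

{\it The tails.} Let $k_0=\lfloor e^{2\alpha}\mu_\tau\rfloor$. For $k>k_0$ we have $u_k(\tau)\le e^{-\alpha}u_{k-1}(\tau)+\Delta^+_k(\tau)$. Summing over $k$ and $\tau$, for $j\ge1$,
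\[
\Pr[X\ge k_0+j]\le e^{-\alpha}\Pr[X\ge k_0+j-1]+\Delta .
\]
Hence $\Pr[X\ge k_0+q]\le e^{-\ell}+q\Delta$. Let $k_1=\lfloor e^{-2\alpha}\mu_\tau\rfloor$. For $1\le k\le k_1$ we have $u_{k-1}(\tau)\le e^{-\alpha}u_k(\tau)+\Delta^-_k(\tau)$. In the same way, $\Pr[X\le k_1-q]\le e^{-\ell}+q\Delta$. \qed
\end{proof}

\subsubsection{Correctness.}

\begin{lemma}\label{lem:correct}
With high probability the ideal run outputs an $\eps$-order, and in every round at scale $\beta$ the current graph $H$ has $B^*(H)<4\beta$ and all loads after the refresh are at most $5T$.
\end{lemma}
\begin{proof}
We describe a pool by a Poisson process on the points $z=(j,p,u,\omega)$. Here $j\in\{1,\dots,m\}$, $p$ is a pair, $u\in[0,1]$, and $\omega$ is a random tape. Each $(j,p)$ has total intensity $\lambda$, with $u$ and $\omega$ uniform and independent. So $\nu(Z)\le\lambda mn^2$.

The point $z$ becomes a token at the $j$-th refresh of the pool if $p$ is then connected, and either $j=1$ or $u\le\varphi(p)/g$. The token makes all its random choices from $\omega$. Points with different $j$ are independent, and a point has no effect before the $j$-th refresh. Hence this is the same process as the ideal run.

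Condition on the Poisson processes of the other pools. In a round of our pool, let $P_z$ be the edge set of the path of $z$, or $\emptyset$ if $z$ is not present. Let $b(\mathrm{pass})=(1+\eta)^T$ and $b(e)=1$. In all other rounds let $P_z=\emptyset$, and let $b$ be the weights used by select. Pad the run with trivial rounds if it ends. Then $P_z$ depends only on $z$ and the transcript. By Lemma~\ref{lem:caps}(a), Lemma~\ref{lem:adapt} applies. For each transcript, $\mu(e)$ is the expectation bounded in Lemma~\ref{lem:caps}(b).

Put $x(e)=X(e)/\lambda$ and $x(\mathrm{pass})=\beta$. There are $O(m\log n)$ rounds, and $1\le q\le\alpha T$. So with high probability, in all rounds and for all edges,
\begin{equation}\label{eq:acc}
e^{-2\alpha}B_H(e)-2\alpha\beta\le x(e)\le e^{2\alpha}B_H(e)+\alpha\beta .
\end{equation}
Also, except with probability $(m+1)(1+\eta)^{-\alpha T}\le(m+1)e^{-\ell}$ per round, the outcome $o$ satisfies
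\begin{equation}\label{eq:sel}
x(o)\ge\max\{\beta,\max_ex(e)\}-\alpha\beta .
\end{equation}

If $o$ is a pass, then $B^*(H)\le e^{2\alpha}(1+3\alpha)\beta<2\beta$. In particular the pool at scale $1/2$ never passes. A scale other than the largest is visited only after the scale $2\beta$ has passed, and the largest is at least $n^2$. Thus $B^*(H)<4\beta$ in every round, and~(\ref{eq:acc}) bounds the loads by $(4e^{2\alpha}+\alpha)T\le5T$.

If $o$ is an edge, then $\beta\le2x(o)$ by~(\ref{eq:sel}). Therefore
\[
B^*(H)\le e^{2\alpha}(1+6\alpha)\,x(o),\qquad B_H(o)\ge e^{-2\alpha}(1-2\alpha)\,x(o),
\]
and so $B_H(o)\ge(1-12\alpha)B^*(H)\ge(1-\eps)B^*(H)$. \qed
\end{proof}

\subsection{Complexity of Variants I and II}\label{sec:time}

In these variants we draw a path by computing the shortest path dag of one end, counting paths in it, and walking back from the other end with probabilities proportional to the counts. This takes $\Ot(m)$ time.

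It remains to perform Step~\ref{st:birth} of refresh without computing all of $\varphi$. The next lemma is a weighted version of the edge samplers of Eden and Rosenbaum~\cite{ER18} and of T\v{e}tek and Thorup~\cite{TT22}. It is proved in Appendix~\ref{app:pairs}.

\begin{lemma}\label{lem:pairs}
Let $w$ assign values in $[0,1]$ to the pairs of an $N$-element set, with $\sum_pw(p)\le W$. Let $Y$ be a subset that meets every pair with $w(p)>0$. Suppose that any row $w(s,\cdot)$ can be computed in time $t\ge N$. Given $W$, $Y$ and $\rho$, we can generate independent Poisson$(\rho w(p))$ counts for all pairs, up to total variation distance $2\rho We^{-\ell}$. Except with negligible probability, the counts sum to $\Ot(K)$ and the time is $\Ot(Kt)$, where $K=1+\rho\sqrt{WN|Y|}$.
\end{lemma}

\begin{lemma}\label{lem:time}
With high probability, Variants I and II spend $\Ot(Tm^2)$ time on each pool.
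\end{lemma}
\begin{proof}
We couple the implementation with the ideal run, and use Lemma~\ref{lem:correct}. Each application of Lemma~\ref{lem:pairs} breaks the coupling with negligible probability.

By Lemma~\ref{lem:count}(a), the first refresh creates $O(\lambda\beta m)=O(Tm)$ tokens. This costs $\Ot(Tm^2)$.

Consider a later refresh from $H$ to $H'=H-\{f_1,\dots,f_j\}$. The pool has not changed since its round on $H$, so at most $5Tj$ paths are broken. Step~\ref{st:discard} and the loop therefore take $\Ot(Tjm)$ time.

For Step~\ref{st:birth}, let $p$ be long and connected in $H$, and let $w_i(p)$ be the fraction of $\SP_H(p)$ that uses $f_i$ and avoids $f_1,\dots,f_{i-1}$. Let $w_i(p)=0$ for other pairs. Then $\varphi=\sum_iw_i$, and $\sum_pw_i(p)\le B_H(f_i)<4\beta$. A row of $w_i$ is computed in $\Ot(m)$ time by counting paths in one shortest path dag of $H$.

For each $i$ we apply Lemma~\ref{lem:pairs} to $w_i$, on the $N$ vertices of the component of $f_i$ in $H$, with $W=4\beta$ and $\rho=T/(\beta g)$. We drop any pair that is disconnected in $H'$. The set $Y$ is chosen as follows.
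\begin{itemize}
\item {\bf Variant I.} Let $Y$ be the whole component. By Lemma~\ref{lem:count}(a), $N|Y|\le16\beta m$. So $K=O(1+T\sqrt m/g)=O(T)$.
\item {\bf Variant II.} Pick a uniform vertex $v$ of the component, and let $Y$ consist of its vertices at distance more than $L/2$ from $v$. By the triangle inequality, $Y$ meets every long pair in the component. By Lemma~\ref{lem:count}(b), $\E|Y|\le(2/L)(8\beta m/N)$. The best of $2\ell$ tries gives $N|Y|\le32\beta m/L$, except with negligible probability. Since $L^5\ge m$, we get $K=O(1+T\sqrt{m/L}/L^2)=O(T)$.
\end{itemize}
So Step~\ref{st:birth} also takes $\Ot(Tjm)$ time. The values of $j$ sum to at most $m$. \qed
\end{proof}

There are $O(\log n)$ pools. We have $T=\Ot(m^{1/4}/\eps^2)$ in Variant~I and $T=\Ot(m^{1/5}/\eps^2)$ in Variant~II. With Lemma~\ref{lem:correct}, this establishes Theorem~\ref{th:w} and the first bound of Theorem~\ref{th:unw}.

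\section{Decremental Sampling of Shortest Paths}\label{sec:ds}

In this section the graph is unweighted. Distances and one shortest path per pair can be maintained under deletions in $\Ot(n^3)$ total time~\cite{BHS02,EFGW20}. We need uniformly random shortest paths within the same bound.

We use a random hierarchy of vertices, as in~\cite{BHS02}, and keep approximate path counts. Their errors multiply along a path, and it is too expensive to make all of them small. We therefore allow a larger error at vertices with large neighborhoods, of which a shortest path meets few. A similar trade is used for approximate distances in~\cite{BC16}. The remaining bias is removed by rejection, as in~\cite{JVV86}.

\head{Levels.}
Let $k=\lceil\log_2n\rceil$. Give each vertex an independent level in $\{0,\dots,k\}$, with $\Pr[\text{level}\ge i]=2^{-i}$. Order the vertices by level, breaking ties by name, and write $\prec$ for this order. Let $R_i=2^{i+1}\ell$, and write $R(y)=R_i$ if $y$ has level $i$. With high probability, the number $n_i$ of vertices of level at least $i$ is $O(\ell n/2^i)$ for all $i$. We assume this in the time bounds.

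\head{Entries.}
For $x\ne y$ we define a family $\A(x,y)$ of walks from $x$ to $y$ in the current graph, by induction on $y$. It contains the edge $xy$ if present. For each {\it pivot} $z\prec y$ with $z\ne x$, it also contains every member of $\A(x,z)$ followed by the reverse of a member of $\A(y,z)$, provided that the total length is at most $R(y)$.

All interior vertices of such a walk precede $y$, and the pivot is the unique largest among them. So each walk has only one derivation. Let $a(x,y)$ be the least length in $\A(x,y)$, or $\infty$ if it is empty. Let $N_y=\{x:a(x,y)<\infty\}$. Deletions only shrink the families, so $a(x,y)$ never decreases and $N_y$ never grows.

The {\it entry} $(x,y)$ stores $a(x,y)$ and, if this is finite, an estimate $c(x,y)$. It has a {\it term} of length $1$ and value $1$ if $xy$ is an edge. For each pivot $z$ it has a term of length $a(x,z)+a(y,z)$ and value $c(x,z)c(y,z)$, provided that this length is at most $R(y)$. Thus $a(x,y)$ is the least length of a term. Let $S(x,y)$ be the total value of the terms of that length. We keep the terms in a balanced tree, sorted by length, with subtree sums.

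\subsection{The Update Procedure}

Put $\Lambda=20(k+1)\ell$ and $\delta_y=|N_y|/(n\Lambda)$. Initially $c=S$ for all entries.

After a deletion we remove the terms of that edge, and process the vertices $y$ in increasing order. For each $y$ we first recompute $a$ and $S$ for the entries $(x,y)$ whose terms changed, and update $N_y$ and $\delta_y$. We then {\it reset} $c(x,y)\leftarrow S(x,y)$ for every $x\in N_y$ such that $a(x,y)$ has changed or $c(x,y)>(1+\delta_y)S(x,y)$. All of $N_y$ is tested if $\delta_y$ has changed, and otherwise only the entries whose terms changed. Finally we correct the affected terms with pivot $y$.

For each pair $\{s,t\}$ we also keep a heap of the sums $a(s,y)+a(t,y)$ over $y\ne s,t$.

\begin{invariant}\label{inv:est}
While $a(x,y)$ keeps the same finite value, neither $S(x,y)$ nor $c(x,y)$ increases. After each update, $1\le S(x,y)\le c(x,y)\le(1+\delta_y)S(x,y)$ and $c(x,y)\le(2n)^{a(x,y)-1}$ for all $x\in N_y$.
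\end{invariant}
\begin{proof}
We use induction on $y$. Lengths never decrease, so no term enters the sum $S(x,y)$ while $a(x,y)$ is unchanged. If a term stays in the sum, both its lengths are unchanged, so its value does not increase. Hence $S$ does not increase, and a reset only lowers $c$. This and the reset rule give the first chain of inequalities. For the last bound, $c=1$ when $a=1$. Otherwise $c\le2S\le2n\,(2n)^{a-2}$. \qed
\end{proof}

\begin{lemma}\label{lem:update}
Initialization and any sequence of deletions take $\Ot(n^3)$ time in total.
\end{lemma}
\begin{proof}
There are $O(n^3)$ initial terms and heap items. An entry becomes infinite at most once, at cost $\Ot(n)$. Each $\delta_y$ changes at most $n$ times, and each change causes at most $n$ tests. Each $a(x,y)$ changes at most $R(y)$ times, and a change affects at most $n$ heaps. Since $\sum_yR(y)\le\sum_in_iR_i=\Ot(n)$, these costs total $\Ot(n^3)$.

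It remains to bound the cost of resets. Fix $y$ of level $i$, and consider the period in which $2^j\le|N_y|<2^{j+1}$. A reset of $(x,y)$ that leaves $a(x,y)$ unchanged divides $c(x,y)$ by more than $1+2^j/(n\Lambda)$. By Invariant~\ref{inv:est}, this happens $\Ot(R_in/2^j)$ times for each of the at most $R_i$ values of $a(x,y)$. So the entry is reset $\Ot(R_i^2n/2^j)$ times in the period. A reset affects two kinds of terms.
\begin{itemize}
\item It affects one term of $(x,y')$ for each $y'\succ y$. There are fewer than $2^{j+1}$ choices of $x$ during the period, and at most $n_i$ choices of $y'$.
\item If $x\succ y$, it affects one term of $(x',x)$ for each $x'\in N_y$. There are at most $n_i$ choices of $x$, and fewer than $2^{j+1}$ choices of $x'$.
\end{itemize}
The period therefore costs $\Ot(R_i^2\,n\,n_i)$. Each vertex has $O(\log n)$ periods, so the total is $\sum_i\Ot(n\,R_i^2n_i^2)=\Ot(n^3)$. \qed
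\end{proof}

\subsection{The Draw Procedure}

If $s$ and $t$ are adjacent, we report distance $1$ and return the edge. Otherwise we report the minimum $d$ of their heap. To draw a path when $d<\infty$, we list the vertices $y$ with $a(s,y)+a(t,y)=d$, and give each the weight $c(s,y)c(t,y)$. Let $\hat S$ be the total weight. We then make up to $6\ell$ attempts of the following form.
\begin{enumerate}
\item Choose a listed $y$ with probability proportional to its weight.
\item Expand the entries $(s,y)$ and $(t,y)$ to obtain a walk $P$ from $s$ to $t$. To expand an entry, choose one of its shortest terms with probability proportional to its value. Unless that term is an edge, expand its two entries in turn.
\item Let $r(P)\ge1$ be the product of $c/S$ over the expanded entries. Return $P$ with probability $1/r(P)$.
\end{enumerate}
If no attempt succeeds, we return the last walk.

\begin{lemma}\label{lem:draw}
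Fix a subgraph $H$ and a pair $p=\{s,t\}$. Except with negligible probability over the levels, the following holds whenever the current graph is $H$. The distance $d=d_H(p)$ is reported in $O(1)$ time. If it is finite, a draw takes $\Ot(d+n/d)$ time, and its distribution is within negligible total variation distance of uniform on $\SP_H(p)$.
\end{lemma}
\begin{proof}
A reported finite distance is the length of a walk, so we may assume $2\le d<\infty$. Call $P\in\SP_H(p)$ {\it represented} if, for its largest interior vertex $y$, its two halves belong to $\A(s,y)$ and $\A(t,y)$.

{\it Almost all paths are represented.} Suppose that for no $i<k$ does $P$ have $R_i$ consecutive vertices of level at most $i$. Consider a subpath from $x$ to $y$ whose interior vertices all precede $y$. Its length is at most $R(y)$ (at level $k$, use $R_k\ge n$). Splitting it at its largest interior vertex shows, by induction on the length, that it belongs to $\A(x,y)$. So $P$ is represented.

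For a fixed $P$ the supposition fails with probability at most $kne^{-\ell}$. By Markov's inequality, except with negligible probability, all but a fraction $e^{-\ell/2}$ of $\SP_H(p)$ is represented. In particular the reported distance is correct.

{\it Represented paths are equally likely.} An attempt builds a walk of length $d$, which is therefore a represented path. Conversely, each piece in the derivation of a represented path $P$ is a shortest path of $H$, so it is a shortest member of its family. Hence exactly one sequence of choices builds $P$. Their probabilities multiply to $r(P)/\hat S$. Thus an attempt returns each represented path with probability $1/\hat S$, and $\hat S$ is the sum of $r(P)$ over the represented paths.

{\it An attempt succeeds with constant probability.} Let $\kappa(y)$ be the fraction of all vertices that lie within distance $R(y)$ of $y$ in $H$. Put $\Gamma(P)=\sum_{y\in P}\kappa(y)$. For each interior vertex $y$ of a represented path, exactly two entries of the form $(x,y)$ are expanded. Since $\delta_y\le\kappa(y)/\Lambda$, Invariant~\ref{inv:est} gives $r(P)\le e^{2\Gamma(P)/\Lambda}$.

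For a fixed $P\in\SP_H(p)$, the variables $\kappa(y)\in[0,1]$ are independent. As $P$ is a shortest path in an undirected graph, any vertex lies within distance $R_i$ of at most $2R_i+1$ vertices of $P$. So
\[
\E\,\Gamma(P)\le\sum_{i=0}^k2^{-i}(2R_i+1)\le5(k+1)\ell,\qquad\E\,e^{\Gamma(P)}\le e^{9(k+1)\ell}.
\]
By Markov's inequality, except with probability $e^{-\ell}$, the average of $e^{\Gamma(P)}$ over $\SP_H(p)$ is at most $e^{\Lambda/2}$. By concavity, the average of $e^{2\Gamma(P)/\Lambda}$ is then at most $e$. Thus $\hat S\le e\,\sigma_H(p)$, and an attempt succeeds with probability at least $1/6$. All attempts fail with probability at most $e^{-\ell}$.

Both events above depend only on $H$, $p$ and the levels, and not on the order of the deletions.

{\it Time.} A listed vertex has $2R(y)\ge d$, so only $\Ot(n/d)$ vertices need to be examined. An attempt takes $\Ot(d)$ time. \qed
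\end{proof}

\subsection{Complexity of Variant III}

Variant III obtains all distances and paths from one copy of this data structure. The ideal run is independent of the levels. So with high probability Lemma~\ref{lem:draw} holds for all pairs in all the graphs of the ideal run. Given such levels, we couple each draw with an exactly uniform one. With high probability the implementation then coincides with the ideal run, and Lemma~\ref{lem:correct} applies to it.

\begin{lemma}\label{lem:time3}
With high probability, Variant III spends $\Ot(n^3/\eps^2)$ time on each pool.
\end{lemma}
\begin{proof}
By Lemmas~\ref{lem:count}(b) and~\ref{lem:correct}, all finite distances are at most $D=26\sqrt\beta$ whenever the pool is refreshed. The choice of $L$ gives
\[
T=\Ot(L/\eps^2),\qquad L^2=O(\beta),\qquad LD=O(n).
\]
The first refresh examines all pairs and creates $O(\lambda n^2)$ tokens, which we call {\it initial}. Every later token has a long pair for its whole life.

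If $\beta\le n$, then $L\ge D$ and no connected pair is long. Tokens of disconnected pairs are removed by the loop in any case, so we skip Steps~\ref{st:discard} and~\ref{st:birth} of refresh.

If $\beta>n$, then $g\ge n^2/\beta$, so $\lambda n^2/g\le T$. For Step~\ref{st:discard} we pick each token with probability $1/g$, using geometric jumps in the array, and discard it if its pair is long. This picks $O(T)$ initial tokens per refresh. Any other token is picked at most once. For Step~\ref{st:birth} we draw Poisson$(\lambda\binom n2/g)$ uniform pairs, and keep those that are long and connected. This creates $O(T)$ tokens per refresh.

As in Lemma~\ref{lem:time}, each deleted edge breaks at most $5T$ paths. So there are $O(Tm)$ draws after the first refresh. A draw at distance $d$ costs $\Ot(d+n/d)$, and we split the cost of all draws into two parts.
\begin{itemize}
\item We charge each initial token for its first draw, and for the term $n/d$ of its draws with $d\le L$. By the caps it draws at most $3d\ell$ paths of length $d$, so it pays $\Ot(nL)$. The total is $\Ot(\lambda n^3L)=\Ot(n^3L^2/(\beta\eps^2))=\Ot(n^3/\eps^2)$.
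\item What remains is $\Ot(D+n/L)$ for each of $O(Tm)$ draws. The total is $\Ot(mn/\eps^2)$. \qed
\end{itemize}
\end{proof}

Lemmas~\ref{lem:correct}, \ref{lem:update} and~\ref{lem:time3} give the bound $\Ot(n^3/\eps^2)$. Choosing the better of Variants II and III establishes Theorem~\ref{th:unw}.

\section{Discussion}

We have shown that, once a small relative error is allowed in each choice, the GN method can be run polynomially faster than $m^2n$ at every density. Every choice is still measured against the true scores of the current graph.

Two questions remain open. The first is whether a $0$-order of a sparse graph can always be found in $O(n^{3-\delta})$ time for some $\delta>0$. Our bounds do not give this, since two scores can be extremely close. The second is whether an $\eps$-order can be found in $\Ot(mn)$ time for fixed $\eps$. Theorem~\ref{th:unw} achieves this for dense unweighted graphs, and leaves a factor $n^{1/5}$ for sparse ones.

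\appendix
\section{Details from Sections~\ref{sec:tokens} and~\ref{sec:time}}

\subsection{The Distance Bound in Lemma~\ref{lem:count}(b)}\label{app:diam}

Let two vertices be at distance $D\ge1$ in a component with $N$ vertices, and put $k=\lfloor(D-1)/2\rfloor$. Their balls of radius $k$ are disjoint, so one of them has at most $N/2$ vertices. Let $v_i$ be the size of the ball of radius $i$ with that center, and let $v_{-1}=0$.

For $0\le i\le k$, at least $v_iN/2$ connected pairs have exactly one vertex in the ball of radius $i$. All their paths use an edge leaving that ball, so there are at least $v_iN/(2B)$ such edges. These edges join two consecutive layers of a simple graph. Hence
\[
\frac{v_iN}{2B}\le(v_i-v_{i-1})(v_{i+1}-v_i)\le\frac{(v_{i+1}-v_{i-1})^2}{4}.
\]
Put $a=\sqrt{2N/B}$. The first inequality at $i=0$ gives $\sqrt{v_1}\ge a/2$. So for $2\le i\le k$,
\[
v_{i+1}\ge v_{i-1}+a\sqrt{v_{i-1}}\ge\big(\sqrt{v_{i-1}}+a/3\big)^2 .
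\]
Applying this for even $i$ gives $\lfloor k/2\rfloor\cdot a/3\le\sqrt N$, that is, $\lfloor k/2\rfloor\le3\sqrt{B/2}$. Since $B\ge1$, we conclude that $D\le2k+2\le12\sqrt{B/2}+4\le13\sqrt B$. \qed

\subsection{Proof of Lemma~\ref{lem:pairs}}\label{app:pairs}

If $Y$ is empty or $W=0$, then $w=0$ and there is nothing to do. Otherwise put
\[
\theta_1=2\sqrt{WN/|Y|},\qquad\theta_0=2\sqrt{W|Y|/N},
\]
so that $\theta_0\le\theta_1$ and $\theta_0\theta_1=4W$. Let $\theta(x)=\theta_1$ for $x\in Y$, and $\theta(x)=\theta_0$ otherwise. Then $\Theta=\sum_x\theta(x)\le4\sqrt{WN|Y|}$.

Let $\deg(x)=\sum_yw(x,y)$. These degrees sum to at most $2W$. Call $x$ {\it heavy} if $\deg(x)>\theta(x)$, and {\it light} otherwise. We use the random walk that moves from $x$ to $y$ with probability $w(x,y)/\deg(x)$.

\head{Leaving the heavy vertices.}
At most $2W/\theta_0=\theta_1/2$ vertices are heavy, and at most $2W/\theta_1=\theta_0/2$ of them lie in $Y$. A vertex outside $Y$ has all its neighbors in $Y$, and $w\le1$. So every $x$ has weight at most $\theta(x)/2$ to heavy vertices. A step from a heavy vertex therefore reaches a light vertex with probability at least $1/2$.

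\head{The sampler.}
For each $j=1,\dots,2\ell$, run Poisson$(\rho\Theta/2)$ independent trials of the following form.
\begin{enumerate}
\item Choose $x_0$ with probability $\theta(x_0)/\Theta$. If it is heavy, stop. Otherwise continue with probability $\deg(x_0)/\theta(x_0)$.
\item Walk $j$ steps, to $x_1,\dots,x_j$. If $x_1,\dots,x_{j-1}$ are all heavy, output the pair $\{x_{j-1},x_j\}$.
\end{enumerate}
There are $\Ot(K)$ trials, except with negligible probability. Each computes at most $2\ell$ rows and outputs at most one pair. This gives the bounds on the time and on the sum of the counts.

\head{The distribution.}
By Poisson splitting, the counts of different pairs are independent Poisson variables. The walk is reversible with respect to $\deg$. So the trials of length $j$ produce an output with $(x_{j-1},x_j)=(x,y)$ an expected
\[
\frac\rho2\,w(x,y)\cdot\Pr[\text{the walk from $x$ first visits a light vertex at time $j-1$}]
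\]
times. Over $j\le2\ell$, these probabilities sum to a value between $1-2^{1-2\ell}$ and $1$. Adding the two orientations, the mean count of $p$ lies between $(1-2e^{-\ell})\rho w(p)$ and $\rho w(p)$. Adding independent Poisson variables with the missing means would give exactly the required distribution. They are all zero except with probability at most $2\rho We^{-\ell}$. \qed

\end{document}
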